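\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Separable Cost Sharing with Economies of Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted players jointly buy paths between their terminal pairs in an undirected graph $G=(V,E)$. An edge costs its length times a concave function of its load. A \emph{separable cost sharing protocol} divides the cost of each edge among its users, and the division may depend only on who these users are. We determine how cheap a pure Nash equilibrium can be made by such a protocol: the optimal price of stability is $\Theta(\log\log|V|)$. The upper bound holds for every concave function and arbitrary demands. It is attained by a polynomial-time algorithm that turns any given routing into an equilibrium. The lower bound holds against all separable protocols, already for unit demands and affine costs. For fixed costs and for rent-or-buy costs, a second polynomial-time algorithm achieves a constant price of stability, at most $36$ and $120$, respectively.
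\end{abstract}

\section{Introduction}

We study how selfish players can be induced to build a cheap common network. Each of $n$ players has a demand that she must route along a path between her two terminals in an undirected graph $G=(V,E)$. The cost of an edge is its length times $f(x)$, where $x$ is the total demand on the edge. The function $f$ has non-increasing marginal costs, so sharing edges saves money. Fixed costs give the Steiner forest problem, and general $f$ gives the buy-at-bulk problem.

A designer who knows the instance chooses for every edge a rule that divides its cost among its users. The rule sees only the set of users of that edge. A routing is \emph{enforceable} if some choice of rules makes it a pure Nash equilibrium (PNE). The \emph{price of stability of separable protocols} is the worst-case ratio between the cost of a cheapest enforceable routing and the optimum. Section~\ref{sec:prel} gives the formal model.

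\subsubsection*{Previous Work.}
In the connection games of Anshelevich et al.~\cite{ADTW} and the resource buying games of Harks and Peis~\cite{HP}, the players choose their own payments. For non-increasing marginal costs, Harks and Peis show that matroids are precisely the strategy spaces that guarantee a PNE. In particular, multi-commodity networks need not have one.

Separable protocols were introduced by Chen, Roughgarden and Valiant~\cite{CRV}. With fixed costs and a common sink, an optimal tree is enforceable. For general terminal pairs this fails: Harks, Huber and Surek~\cite{HHS} prove a lower bound of $15/14$ in undirected graphs, and single out the price of stability as a main open question. Harks, Hoefer, Huber and Surek~\cite{HHHS} transform arbitrary solutions into enforceable ones for matroids, for single-source networks and for a class of series-parallel networks.

For general undirected networks, the proven upper bounds come from the Shapley protocol. With fixed costs its price of stability is $O(\log n)$~\cite{ADKTWR}, which Mamageishvili~\cite{M} recently improved to $O((\log\log n)^2)$. For concave costs and weighted players, the best bound we know of is $O(\log n)$; see Klimm and Schmand~\cite{KS}.

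A constant bound for fixed costs is stated without proof in Section~4 of the arXiv version of~\cite{HHHS}. The justification offered is to combine the greedy Steiner forest algorithm of Gupta and Kumar~\cite{GK} with Prim sharing, a priority protocol from~\cite{CRV}. The examples below show that the greedy forest need not be enforceable, and that no priority protocol gives a constant. To our knowledge, Theorem~\ref{t.const} is the first proof of that statement.

\subsubsection*{First Insights.}
Consider fixed costs on the path $s_1,s_2,t_1,t_2$ with unit lengths, and add the edges $s_1t_1$ and $s_2t_2$ of length $4/3$. The greedy algorithm of~\cite{GK} repeatedly joins the two closest components that contain a terminal still separated from its partner. Here it buys the path, at cost $3$. Under any separable protocol, a player in equilibrium pays at most $4/3$. So the greedy forest is not enforceable.

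In a \emph{priority protocol} the players are ordered, and each edge is paid by its first user. The following known example (see~\cite{CRV,GK}) defeats every order. Take a connected cubic graph on $k$ vertices with girth $g=\Omega(\log k)$. Keep a spanning tree with unit lengths, and a matching of $\Omega(k)$ non-tree edges of length $g/3$. Each matching edge joins the terminals of one player. Every other path between her terminals contains at least $g/2$ tree edges. By induction along the order, every player buys her matching edge. The cost is $\Omega(k\log k)$, whereas the tree costs $k-1$.

\subsubsection*{Our Results and Outline.}
Our main result is that the price of stability of separable protocols is $\Theta(\log\log|V|)$.

Section~\ref{sec:general} proves the upper bound for all concave $f$ and all demands. The bound does not depend on the number of players. We first enlarge a given network, at constant relative cost, until no route has a very profitable shortcut. The players then accept high initial prices. We double the prices on underpaid edges until everything is paid, and show that these doublings add only $O(\log\log|V|)$ times the original cost.

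Section~\ref{sec:const} gives constant bounds for fixed costs and rent-or-buy costs. Here we replace each route by two halves all of whose subpaths are nearly shortest. We collect the payments for the two halves separately, by two maximum flow computations.

Both algorithms run in polynomial time and accept any routing as input, so they can be combined with any approximation algorithm. For example, the $2$-approximation for Steiner forest~\cite{AKR} yields a protocol and a PNE within a factor $72$ of the optimum.

Section~\ref{sec:lower} proves the lower bound $\Omega(\log\log|V|)$ for unit demands and $f(x)=1+\eps x$, $x>0$. Thus a small charge per user on top of a fixed cost destroys the constant bound.

\subsubsection*{Connection to Resource Buying Games.}
The two models differ in what a deviating player pays for a new edge. In a resource buying game she pays its marginal cost, which may be zero. A separable protocol can charge her at least what the edge would cost if she used it alone. Our upper bounds use the protocol only for this purpose. They show that, once free riding is excluded, equilibria of nearly optimal cost exist in all undirected networks. Conversely, every PNE of a resource buying game is enforceable~\cite{HHHS}, so our lower bound applies to those equilibria too.

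\section{Preliminaries}\label{sec:prel}

\paragraph{The Model.}
Let $G=(V,E)$ be a connected undirected graph with $\nu=|V|\ge2$ and edge lengths $\lambda_e>0$. (Edges of length zero can be contracted.) We write $\lambda(\cdot)$ for the length of an edge set or a walk, $\dist$ for distances in $G$, and $Q[u,v]$ for a subpath of $Q$. Paths are simple.

Player $i\in N=\{1,\dots,n\}$ has terminals $s_i,t_i$ and a demand $d_i>0$. A \emph{profile} $P=(P_i)_{i\in N}$ consists of an $s_i$-$t_i$ path for each player. Put
\[
N_e(P)=\{i: e\in P_i\},\qquad \ell_e(P)=\sum_{i\in N_e(P)}d_i,\qquad c_e(P)=\lambda_e f(\ell_e(P)),\qquad c(P)=\sum_{e\in E}c_e(P).
\]
We use the same notation for any family of walks, one per player. The function $f:\R_+\to\R_+$ is non-decreasing and concave, with $f(0)=0$ and $f(x)>0$ for $x>0$. Hence $f$ is subadditive and $f(x)/x$ is non-increasing. We call $a_i=f(d_i)$ the \emph{stand-alone rate} of player $i$. For running times, all data are rational and $f$ is given by a value oracle.

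A \emph{separable protocol} specifies, for every edge $e$ and every non-empty $S\subseteq N$, shares $\xi_{i,e}(S)\ge0$, $i\in S$, that sum to $\lambda_ef(\sum_{i\in S}d_i)$. In profile $P$, player $i$ pays $\xi_i(P)=\sum_{e\in P_i}\xi_{i,e}(N_e(P))$. The profile is a PNE if no player can pay less by changing her path. It is \emph{enforceable} if it is a PNE for some separable protocol.

\paragraph{Safe Payments.}
Assign a non-negative payment to each step of a walk of player $i$. We call these payments \emph{safe} if every subwalk, say from $u$ to $v$, carries a total payment of at most $a_i\dist(u,v)$.

\begin{lemma}\label{l.exchange}
If $p$ is safe on an $s_i$-$t_i$ path $Q$, then $p(Q\setminus Q')\le a_i\lambda(Q'\setminus Q)$ for every $s_i$-$t_i$ path $Q'$.
\end{lemma}
\begin{proof}
Let $\varphi(v)=p(Q[s_i,v])$ for $v$ on $Q$, and cut $Q'$ at the vertices it shares with $Q$. Along a piece that is an edge $e$ of $Q$, the value $\varphi$ changes by at most $p(e)$. Along any other piece it changes by at most $a_i$ times the length. Summing gives $p(Q)\le p(Q\cap Q')+a_i\lambda(Q'\setminus Q)$.
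\end{proof}

The protocol in the next proof is the standard one from~\cite{CRV,HHS}.

\begin{lemma}\label{l.enforce}
Suppose each player $i$ has an $s_i$-$t_i$ walk $W_i$ with safe payments, and the steps along each edge $e$ receive at least $c_e(W)$ in total. Then deleting closed subwalks gives an enforceable profile $P$ whose cost is at most the sum of all payments.
\end{lemma}
\begin{proof}
Closed subwalks carry no payment. Deleting them preserves safety and the total payment on each edge, and increases no load. Lower the payments until they sum to $c_e(P)$ on each edge, and use them as the shares for the set $N_e(P)$. For any other set $S$, charge the whole cost to the first player in $S\setminus N_e(P)$, or to the first player in $S$ if there is none. A deviating player $i$ keeps her shares on the edges she retains, and pays at least $a_i\lambda_e$ on each new edge $e$. By Lemma~\ref{l.exchange} she does not gain.
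\end{proof}

\section{An Algorithm for General Economies of Scale}\label{sec:general}

Throughout this section, let
\[
L=\lceil\log_2\nu\rceil,\qquad \Gamma=1028L^2,\qquad \Lambda=1+5L^2(\Gamma+1),\qquad T=\lceil\log_2(96\Lambda)\rceil .
\]
Thus $T=O(\log\log\nu)$.

\begin{theorem}\label{t.general}
Given any profile $P$, one can compute in polynomial time an enforceable profile $P'$, together with its cost shares, such that $c(P')\le(18+58T)\,c(P)$.
\end{theorem}

We need the following variant of the light spanner construction of~\cite{ADDJS,CDNS}. It also handles disconnected edge sets and the inner vertices of the added paths. The proof is in the appendix.

\begin{lemma}\label{l.closure}
For every $F\subseteq E$ one can compute in polynomial time a set $H\supseteq F$ with $\lambda(H)\le2\lambda(F)$ and the following properties.
\begin{itemize}
\item[(a)] Any two vertices $u,v$ in the same component of $(V,H)$ are joined in $H$ by a path of length at most $\Gamma\dist(u,v)$.
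\item[(b)] Every $u$-$v$ path $S$ in $G$ meets a component $C$ of $(V,H)$ such that
\[ \dist(u,v)+\lambda(S\setminus C)\le 5L^2\bigl(\dist(u,v)+\lambda(S\setminus H)\bigr). \]
\end{itemize}
\end{lemma}

\paragraph{Cables and Levels.}
A \emph{cable} is a pair $(\sigma,\delta)$ with $f(y)\le\sigma+\delta y$ for all $y\ge0$. To an edge of load $x=\ell_e(P)>0$ we assign the cable $(f(x),f(x)/x)$. We thin out these cables in the usual way~\cite{GMM}.

First scan them by increasing load. Keep the first one, and keep each later one whose $\delta$ is at most half that of the last cable kept. Then scan the survivors by decreasing load. Keep the first one, and keep each later one whose $\sigma$ is at most a quarter that of the last cable kept. In both scans, the edges of a discarded cable are reassigned to the last cable kept.

We obtain cables $(\sigma_k,\delta_k)$, $k=1,\dots,K$, with $\sigma_{k+1}\ge4\sigma_k$ and $\delta_{k+1}\le\delta_k/2$. Let $E_k$ be the set of edges assigned to cable $k$. For each edge, $\sigma$ has grown by a factor of at most $4$, and $\delta$ by a factor of at most $2$. Therefore
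\begin{equation}\label{eq.cables}
\sum_k\sigma_k\lambda(E_k)\le4c(P),\qquad \sum_k\sum_{e\in E_k}\delta_k\ell_e(P)\lambda_e\le2c(P).
\end{equation}
Put $H_{K+1}=\emptyset$. For $k=K,\dots,1$, obtain $H_k$ by applying Lemma~\ref{l.closure} to $E_k\cup H_{k+1}$. The \emph{level} $k(e)$ of an edge is the largest $k$ with $e\in H_k$, or $0$ if there is none. Set $\sigma_0=0$. From $\lambda(H_k)\le2\lambda(E_k)+2\lambda(H_{k+1})$ and $\sigma_k\le\sigma_{k+1}/4$ we get $\sum_k\sigma_k\lambda(H_k)\le8c(P)+\frac12\sum_k\sigma_k\lambda(H_k)$. Hence
\begin{equation}\label{eq.fixed}
\sum_{e\in E}\sigma_{k(e)}\lambda_e\le16c(P).
\end{equation}

\paragraph{Routes and Initial Prices.}
Define the rates $r_i^0=a_i$ and $r_i^k=\min\{a_i,d_i\delta_k\}$ for $k\ge1$. Let $Q_i$ be a shortest $s_i$-$t_i$ path for the edge weights $r_i^{k(e)}\lambda_e$. Its weight is at most that of $P_i$, so by \eqref{eq.cables} the weights of all $Q_i$ sum to at most $2c(P)$. Subadditivity and the cable inequality give $c_e(Q)\le\lambda_e\bigl(\sigma_{k(e)}+\sum_{i\in N_e(Q)}r_i^{k(e)}\bigr)$. Thus
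\begin{equation}\label{eq.Q}
c(Q)\le18c(P).
\end{equation}
The rates may drop arbitrarily from one level to the next. The main point is that we can limit each drop to a factor $2\Lambda$ and remain safe. Put
\[
\bar r_i^{\,k}=\max_{0\le l\le k}r_i^l\,(2\Lambda)^{l-k},\qquad p_i^0(e)=\bar r_i^{\,k(e)}\lambda_e/24\quad\text{for }e\in Q_i .
\]

\begin{lemma}\label{l.initial}
The payments $2p_i^0$ are safe on $Q_i$.
\end{lemma}
\begin{proof}
Fix $S=Q_i[u,v]$ and let $D=\dist(u,v)$. Let $y_k$ be the total length of the edges of level $k$ in $S$, and let $Y_k=D+y_0+\dots+y_k$. We first show
\begin{equation}\label{eq.growth}
Y_k\le\Lambda Y_{k-1}\qquad(1\le k\le K).
\end{equation}
Take the component $C$ of $H_k$ given by Lemma~\ref{l.closure}(b). Let $u',v'$ be the first and last vertices of $S$ in $C$, and let $z$ be the length of $S$ outside $S[u',v']$. Then $\dist(u',v')\le z+D\le5L^2Y_{k-1}$. By (a), some $u'$-$v'$ path in $H_k$ has weight at most $r_i^k\Gamma(z+D)$. As $Q_i$ has minimum weight, the edges of level $k$ in $S[u',v']$ have length at most $\Gamma(z+D)$. So $y_k\le(\Gamma+1)(z+D)$, which proves \eqref{eq.growth}.

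Let $h$ be the largest index with $r_i^h=a_i$. The rates equal $a_i$ up to level $h$, and from level $h+1$ on each is at least twice the next. Hence $\sum_{l\ge\max\{j,h\}}r_i^l\le3r_i^j$ for all $j$. Since $Q_i$ has minimum weight and no rate exceeds $a_i$, we also have $\sum_jr_i^jy_j\le a_iD$. Now $\bar r_i^{\,k}=a_i$ for $k\le h$, and for $k>h$ the maximum defining $\bar r_i^{\,k}$ is attained at some $l\ge h$. Using \eqref{eq.growth}, we obtain
\[
\sum_k\bar r_i^{\,k}y_k\le\sum_{l\ge h}r_i^l\sum_{k\ge l}(2\Lambda)^{l-k}Y_k\le2\sum_{l\ge h}r_i^lY_l\le6a_iD+6\sum_jr_i^jy_j\le12a_iD .
\]
In the first inequality, the term $l=k=h$ covers all levels up to $h$. Dividing by $12$ gives $2p_i^0(S)\le a_iD$.
\end{proof}

\paragraph{Raising the Prices.}
Each edge has a counter $\tau_e$. The current price of $e$ for player $i$ is
\[
p_i(e)=\min\{a_i\lambda_e,\,2^{\tau_e}p_i^0(e)\}\ \text{ if }e\in Q_i,\qquad p_i(e)=a_i\lambda_e\ \text{ otherwise}.
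\]
Given a profile $P'$, player $i$ is a \emph{discounted user} of $e$ if $e\in P'_i$ and $p_i(e)<a_i\lambda_e$. Let $x_e$ be the total demand of the discounted users of $e$, and let $R_e$ be the sum of their prices for $e$. The edge is \emph{underpaid} if $R_e<\lambda_ef(x_e)$.

\begin{algorithm}[ht]
\caption{\textsc{Doubling Prices}}\label{alg.double}
\begin{algorithmic}[1]
\STATE compute $Q$ and $p^0$ from $P$, and set $\tau_e\leftarrow0$ for all $e\in E$;
\STATE let $P'_i$ be a cheapest $s_i$-$t_i$ path under $p_i$, for each $i\in N$;
\WHILE{some edge $e$ is underpaid}
\STATE set $\tau_e\leftarrow\tau_e+1$ and recompute the cheapest paths $P'_i$;
\ENDWHILE
\STATE \textbf{return} $(P',p)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Let $\Pi=\sum_ip_i(P'_i)$. An increment of $\tau_e$ raises the total price of the current paths by at most $R_e$, so it raises $\Pi$ by at most $R_e$. Discounted users of $e$ belong to $N_e(Q)$, so an underpaid edge satisfies $R_e<c_e(Q)$.

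Later increments are cheaper. Suppose that $e$ has level $k$, is underpaid, and has $\tau_e\ge jT$ for an integer $j\ge1$. Put $l=\max\{k-j,0\}$. Since $2^{\tau_e}\ge48(2\Lambda)^j$, every discounted user satisfies $2r_i^l\lambda_e\le p_i(e)<a_i\lambda_e$. This forces $l\ge1$ and $r_i^l=d_i\delta_l$. Therefore
\[
2\delta_lx_e\lambda_e\le R_e<(\sigma_l+\delta_lx_e)\lambda_e,\qquad\text{and so}\qquad R_e<2\sigma_l\lambda_e\le2\cdot4^{-j}\sigma_k\lambda_e .
\]
An underpaid edge has a discounted user, so $l\ge1$ also shows that no counter exceeds $KT$. Thus the running time is polynomial. Summing over groups of $T$ increments and using \eqref{eq.fixed} and \eqref{eq.Q}, the total increase of $\Pi$ is at most
\[
T\sum_e\Bigl(c_e(Q)+\tfrac23\sigma_{k(e)}\lambda_e\Bigr)\le29T\,c(P).
\]

At termination, the prices are safe on $P'_i$, because $P'_i$ is a cheapest path and no price exceeds $a_i\lambda_e$. No edge is underpaid, so by subadditivity the prices of all users of $e$ cover $c_e(P')$. By Lemma~\ref{l.enforce}, $P'$ is enforceable.

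It remains to bound its cost. Let $z_i=a_i\lambda(P'_i\setminus Q_i)$. Lemmas~\ref{l.initial} and~\ref{l.exchange} give $p_i^0(Q_i\setminus P'_i)\le z_i/2$. Hence
\[
p_i(P'_i)\ge p_i^0(Q_i\cap P'_i)+z_i\ge p_i^0(Q_i)+z_i/2 .
\]
Initially $\Pi\le\sum_ip_i^0(Q_i)$, so $\sum_iz_i\le58T\,c(P)$. Subadditivity now gives $c(P')\le c(Q)+\sum_iz_i\le(18+58T)\,c(P)$.
\end{proof}

\section{Fixed Costs and Rent-or-Buy Costs}\label{sec:const}

Costs are \emph{fixed} if $f(x)=1$ for $x>0$. They are of \emph{rent-or-buy} type if $f(x)=\min\{x,M\}$ for some $M>0$.

\begin{theorem}\label{t.const}
Given any profile $P$, one can compute in polynomial time an enforceable profile and its cost shares. Its cost is at most $36\,c(P)$ for fixed costs, and at most $120\,c(P)$ for rent-or-buy costs with arbitrary demands.
\end{theorem}

For $\alpha\ge1$, call a walk \emph{$\alpha$-taut} if every subwalk from $u$ to $v$ has length at most $\alpha\dist(u,v)$. A taut walk is a path. We first show that routes made of two taut halves can be stabilized at constant loss. This part holds for every $f$.

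\begin{theorem}\label{t.halves}
Suppose each player $i$ has $\alpha$-taut paths $U_i^1$ from $s_i$ and $U_i^2$ from $t_i$ that end at the same vertex. Then one can compute in polynomial time an enforceable profile of cost at most $(4\alpha-2)\bigl(c(U^1)+c(U^2)\bigr)$, together with its cost shares.
\end{theorem}

\paragraph{Marks.}
The algorithm maintains \emph{marks} on some of the edges of each path $U_i^h$, where $h\in\{1,2\}$ is the \emph{side}. The marks determine an $s_i$-$t_i$ walk $W_i$ as follows. On each side, start at the terminal and traverse the marked edges in the order and direction of $U_i^h$. Reach each marked edge by a shortest path, called a \emph{gap}, and stop after the last one. Then join the two stopping points by a shortest path, called the \emph{bridge}. The player will pay her stand-alone rate on the gaps and the bridge.

A \emph{block} is a non-empty set $X$ of marks that are consecutive along $W_i$. It is \emph{inner} if it lies on one side and does not contain the last mark of that side. Otherwise it is \emph{outer}, and it consists of a final segment of the marks of each side, one of which may be empty. Let $\Delta(X)$ be the change in the total length of the gaps and the bridge when the marks in $X$ are removed. The triangle inequality gives $\Delta(X)\le\lambda(X)$.

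Give a gap from $u$ to $v$ on side $h$ the weight $2\dist(u,v)-\lambda(U_i^h[u,v])/\alpha$. By tautness this is at least its length. Let $\Psi_i$ be the length of the bridge plus the weights of all gaps of player $i$. Removing an inner block merges consecutive gaps. Removing an outer block replaces the bridge and some gaps by a new bridge. So removing $X$ changes $\Psi_i$ by
\begin{equation}\label{eq.psi}
2\Delta(X)-\lambda(X)/\alpha\ \text{ if $X$ is inner},\qquad\text{at most }\Delta(X)\ \text{ if $X$ is outer}.
\end{equation}
Call $X$ \emph{loose} if it is inner with $\Delta(X)<\lambda(X)/(2\alpha)$, or outer with $\Delta(X)<0$. Removing a loose block decreases $\Psi_i$.

\paragraph{The Flow Networks.}
Suppose that no block is loose, and fix a side $h$. Let $B^h$ be the set of edges marked by some player on side $h$. For a player $i$, let $e_1,\dots,e_q$ be her marked edges on this side, in order from the terminal. Let $\gamma_{ij}\ge0$ be the minimum of $\Delta(X)$ over her outer blocks $X$ whose marks on side $h$ are exactly $e_j,\dots,e_q$.

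The network for side $h$ has a source, a sink, nodes $(i,j)$ for $1\le j\le q$, and a node for each $e\in B^h$. Writing $(i,0)$ for the source, its arcs and capacities are
\[
(i,j-1)\to(i,j):\ \frac{a_i\gamma_{ij}}2,\qquad (i,j)\to e_j:\ \frac{a_i\lambda_{e_j}}{2\alpha},\qquad e\to\text{sink}:\ c_e(U^h).
\]

\begin{algorithm}[ht]
\caption{\textsc{Removing Marks}}\label{alg.marks}
\begin{algorithmic}[1]
\STATE mark every edge of every $U_i^h$;
\LOOP
\STATE remove loose blocks, one at a time, until there are none;
\STATE compute a maximum flow for each side;
\IF{both flows saturate all arcs into the sink}
\STATE \textbf{return} the walks $W_i$ and the two flows;
\ENDIF
\STATE take a side $h$ with an unsaturated sink arc, and a minimum cut for it;
\STATE let $Z\subseteq B^h$ be the set of edge nodes on the sink side of the cut;
\FORALL{players $i$}
\STATE if some node $(i,j)$ is on the sink side, take the least such $j$ and remove a block attaining $\gamma_{ij}$;\label{st.block}
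\STATE remove, one at a time, her remaining marks on side $h$ that lie in $Z$;\label{st.single}
\ENDFOR
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t.halves}]
Consider the potential
\[
\Phi=\sum_ia_i\Psi_i+(4\alpha-2)\sum_{h=1,2}\ \sum_{e\in B^h}c_e(U^h).
\]
Initially all $\Psi_i$ vanish, so $\Phi$ equals the claimed bound. We show that $\Phi$ never increases. This is clear when a loose block is removed.

Now consider a cut step. Let $\kappa_i$ be the capacity of the cut arcs of the first two kinds that belong to player $i$. The cut has capacity less than $\sum_{e\in B^h}c_e(U^h)$, so
\begin{equation}\label{eq.cut}
\sum_i\kappa_i<\sum_{e\in Z}c_e(U^h).
\end{equation}
By \eqref{eq.psi}, step~\ref{st.block} raises $a_i\Psi_i$ by at most $a_i\gamma_{ij}$. This is twice the capacity of the cut arc into $(i,j)$. If step~\ref{st.single} removes the mark on $e_l$, then $(i,l)$ is on the source side, so the arc $(i,l)\to e_l$ is cut. By \eqref{eq.psi}, this removal raises $a_i\Psi_i$ by at most $a_i(2-1/\alpha)\lambda_{e_l}$, which is $4\alpha-2$ times the capacity of that arc. In total, $a_i\Psi_i$ rises by at most $(4\alpha-2)\kappa_i$. All of $Z$ leaves $B^h$, so $\Phi$ decreases by \eqref{eq.cut}.

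By \eqref{eq.cut}, $Z$ is non-empty. Marks are never added, so the algorithm stops after at most $2|E|$ cut steps.

At termination, player $i$ pays $a_i$ per unit length on her gaps and her bridge. On a marked edge $e_j$ she pays the flow on $(i,j)\to e_j$ in the network of its side. Consider an edge $e$. It receives $c_e(U^h)$ for each side $h$ on which it is marked, and $a_i\lambda_e$ for each unmarked step of a player $i$. By subadditivity this covers $c_e(W)$. The sum of all payments is at most $\Phi$.

To prove safety, we first note that the payments on any block $X$ of player $i$ are at most $a_i\Delta(X)$. If $X$ is inner, they are at most $a_i\lambda(X)/(2\alpha)$, and $X$ is not loose. If $X$ is outer, its marks on either side form a final segment $e_j,\dots,e_q$ or are absent. Such a segment receives at most $a_i\gamma_{ij}/2\le a_i\Delta(X)/2$.

Now take a subwalk of $W_i$ from $u$ to $v$. If it has no mark, it is a shortest path and carries $a_i\dist(u,v)$. Otherwise its marks form a block $X$. Let $y$ be its unmarked length. Extend the subwalk in both directions up to the neighbouring marks or terminals, by a total length $y'$, and let $u',v'$ be the new ends. Then
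\[
y+y'+\Delta(X)=\dist(u',v')\le\dist(u,v)+y'.
\]
So the subwalk carries at most $a_i(y+\Delta(X))\le a_i\dist(u,v)$. Lemma~\ref{l.enforce} completes the proof.
\end{proof}

\paragraph{Finding Taut Halves.}
We combine the Prim--Dijkstra rule of Alpert et al.~\cite{AHHKK} with the tour argument used for shallow-light trees~\cite{KRY}. Let $U$ be an $\alpha$-taut path starting at $r$, and let $z$ be a vertex. The \emph{$\alpha$-extension} of $U$ to $z$ is obtained as follows. Choose $v$ on $U$ minimizing $\lambda(U[r,v])/\alpha+\dist(v,z)$, and append a shortest $v$-$z$ path to $U[r,v]$.

The extension is again $\alpha$-taut. Indeed, let $x$ lie on $U[r,v]$ and $y$ on the appended path. By the choice of $v$,
\[
\lambda(U[x,v])/\alpha+\dist(v,y)+\dist(y,z)\le\dist(x,z)\le\dist(x,y)+\dist(y,z).
\]
Hence the subwalk from $x$ to $y$ has length at most $\alpha\dist(x,y)$.

\begin{lemma}\label{l.taut}
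Let $C$ be a connected subgraph of $G$ and $r$ a vertex of $C$. One can compute in polynomial time $2$-taut paths from $r$ to all vertices of $C$ whose union has length at most $3\lambda(C)$.
\end{lemma}
\begin{proof}
Walk from $r$ around a spanning tree of $C$, and maintain a $2$-taut path $U$ from $r$ to the current vertex. When moving to the next vertex $z$, append the tree edge to obtain a walk $U^+$. If $U^+$ is $2$-taut, keep it. Otherwise some $x$ on $U$ has $\lambda(U[r,x])/2+\dist(x,z)<\lambda(U^+)/2$, and we take the $2$-extension of $U$ to $z$. Its vertex $v$ satisfies the same inequality. So the appended path, which we call a shortcut, is less than half as long as the part of $U^+$ that it replaces.

Each shortcut thus reduces the length of the current walk by at least its own length. The tree edges add at most $2\lambda(C)$ in total, so the shortcuts have total length at most $2\lambda(C)$. All paths lie in the union of $C$ and the shortcuts.
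\end{proof}

For rent-or-buy costs we also need a version of the reduction to connected facility location due to Kumar, Gupta and Roughgarden~\cite{KGR}. The appendix contains a short proof.

\begin{lemma}\label{l.rob}
Let $P$ be a profile and $F\subseteq E$. One can compute in polynomial time connected subgraphs of total length at most $2\lambda(F)$, and assign one of them, $C(i)$, to each player, so that $\dist(s_i,C(i))+\dist(t_i,C(i))\le2\lambda(P_i\setminus F)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.const}]
For fixed costs, apply Lemma~\ref{l.taut} to each component of $\bigcup_iP_i$. Let $U_i^1$ and $U_i^2$ be the reversed paths to $s_i$ and $t_i$. Then $c(U^1),c(U^2)\le3c(P)$, and Theorem~\ref{t.halves} with $\alpha=2$ gives the factor $36$.

For rent-or-buy costs, let $F=\{e:\ell_e(P)\ge M\}$, so that $c(P)=M\lambda(F)+\sum_id_i\lambda(P_i\setminus F)$. Apply Lemma~\ref{l.rob}, and then apply Lemma~\ref{l.taut} to each subgraph. The resulting paths have a union of length at most $6\lambda(F)$.

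Let $z$ be a terminal of player $i$, let $x$ be a nearest vertex of $C(i)$, and put $\rho=\dist(z,x)$. Take the $2$-taut path $U$ from the root of $C(i)$ to $x$, and form its $3$-extension to $z$. Its vertex $v$ satisfies
\[
\dist(v,z)\le\rho+\tfrac13\lambda(U[v,x])\le\rho+\tfrac23\bigl(\dist(v,z)+\rho\bigr),
\]
so $\dist(v,z)\le5\rho$. Using the reversed extensions as halves, we get
\[
c(U^1)+c(U^2)\le12M\lambda(F)+10\sum_id_i\lambda(P_i\setminus F)\le12c(P).
\]
Theorem~\ref{t.halves} with $\alpha=3$ gives the factor $120$.
\end{proof}

\section{A Matching Lower Bound for Affine Costs}\label{sec:lower}

We now show that Theorem~\ref{t.general} is best possible up to a constant factor, regardless of running time.

\begin{theorem}\label{t.lower}
For every integer $J\ge4$ there is an instance with unit demands, $f(x)=1+\eps x$ for $x>0$, and $\log\log\nu=O(J)$, in which every enforceable profile costs at least $J/32$ times the optimum.
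\end{theorem}

Two overlapping shortcuts can limit a player's total payment even though neither replaces her whole path. This effect underlies the small examples in~\cite{CRV,HHS}. We nest it $J$ times. To make unintended routes expensive we use a random structure with few short cycles, as Andrews~\cite{A} does for the hardness of buy-at-bulk.

\paragraph{Nested Shortcuts.}
Trisect the interval $[0,3^J]$ recursively, down to unit intervals at depth $J$. Each of these \emph{triadic} intervals has an even end $p$ and an odd end $q$. Define weights on $\{0,\dots,3^J\}$, starting with $w(0)=w(3^J)=1$. If a triadic interval has trisection points $u,v$, in the order $p,u,v,q$, then $u$ is odd and $v$ is even. We put $w(u)=w(q)+1$ and $w(v)=w(p)+1$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{l.cross}
Let $x$ be even and $y$ odd, with $w(x)+w(y)<J$. Then there are an odd $u$ and an even $v$ strictly between them, in the order $x,u,v,y$, with $w(u)+w(v)\le w(x)+w(y)+2$.
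\end{lemma}

\paragraph{The Instance.}
Set
\[
b=2J+10,\qquad m=b\,3^J,\qquad \eps=\frac1{15m},\qquad g=30m^2J^2,\qquad n=16Jg\,m^g .
\]
There are $n$ disjoint edges of length $12$, called \emph{resources}, and $n$ players. Player $i$ has private vertices $s_i,t_i,z^i_0,\dots,z^i_m$, with the following edges.
\begin{itemize}
\item For $l=1,\dots,m$, her $l$-th \emph{pick} names a resource. Two \emph{connectors} of length $1/(2m)$ join $z^i_{l-1}$ to one end of this resource and $z^i_l$ to the other.
\item For $0\le x\le3^J$, the vertex $z^i_{bx}$ is her \emph{portal} $x$. An edge of length $w(x)$ joins it to $s_i$ if $x$ is even, and to $t_i$ if $x$ is odd.
\item A \emph{direct edge} $s_it_i$ has length $J$.
\end{itemize}
(If necessary, join the components by bridges, which no player can use.) We have $\nu=n(m+5)$, so $\log\log\nu=O(J)$.

The $b$ picks between two consecutive portals form a \emph{run}. A run \emph{lies in} a set of resources if all its picks name resources of that set. Let $I$ be the bipartite multigraph on players and resources with one edge for each pick. A player is \emph{regular} if the edges of every walk in $I$ that starts at her and has at most $g$ steps form a tree.

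\begin{lemma}\label{l.random}
The picks can be chosen so that (i) at most $n/(2J)$ players are irregular, and (ii) fewer than $n/4$ runs lie in any set of at most $n/2$ resources.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Fix picks as in Lemma~\ref{l.random}. Player $i$ can walk from $s_i$ to $z_0^i$, through all her picks, and on to $t_i$. This walk has length $3+12m\le1/\eps$, and the union of these walks has length at most $15n$. So the optimum is at most $16n$. Suppose, for a contradiction, that $P$ is a PNE of a separable protocol with $c(P)\le Jn/2$.

Call player $i$ \emph{normal} if she is regular and $P_i$ has at most $g$ edges. We have $c(P)\ge\eps\sum_i\lambda(P_i)$, and a path with more than $g$ edges contributes at least $\eps g/(2m)=J^2$ to this bound. So there are at most $n/(2J)$ such paths, and at most $n/J$ players are not normal. Let $A$ be the set of normal players who do not use their own direct edge. Let $Z$ be the set of resources used in $P$.

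\emph{Step 1: the paths of players in $A$.}
For $i\in A$, the path $P_i$ projects to a closed walk in $I$ whose edges form a tree $I_i$, which we root at $i$. This walk traverses every edge of $I_i$ in both directions, and a pick has only two connectors. So $P_i$ uses both connectors of each pick in $I_i$, one leading away from the root and one leading back. A vertex $z^j_l$ that is not a portal has degree two. Hence $I_i$ contains either all picks of a run or none of them.

The path $P_i$ starts with an edge to an even portal $x_i$ and ends with an edge from an odd portal $y_i$. Whenever it leaves the private vertices of $i$ by a pick, it returns by the same pick. Being simple, it visits her vertices $z^i_l$ from portal $x_i$ to portal $y_i$ in order. In particular, $I_i$ contains one of her own runs.

\emph{Step 2: $|Z|\le n/4$.}
For $i\in A$, let $Y_i$ consist of the first and last edges of $P_i$. If $i\in A$ and $w(x_i)+w(y_i)<J$, take $u,v$ from Lemma~\ref{l.cross}. Let $D_i$ consist of the edge from $s_i$ to portal $v$ and the edge from portal $u$ to $t_i$. For every other player, let $D_i$ consist of her direct edge. For all $i\in A$ we have $\lambda(D_i)\le\lambda(Y_i)+2$.

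If player $i$ uses her direct edge, then $\xi_i(P)\le\sum_{e\in D_i}c_e(P)$. Otherwise each $e\in D_i$ can replace a subpath of $P_i$, and these subpaths together cover $P_i$. After such a replacement she pays at most $c_e(P)+(1+\eps)\lambda_e$ for $e$, and her shares on the retained edges do not change. The equilibrium condition therefore gives
\[
\xi_i(P)\le\sum_{e\in D_i}c_e(P)+(1+\eps)\lambda(D_i).
\]
Summing over all players, we obtain
\[
c(P)\le\sum_i\sum_{e\in D_i}c_e(P)+(1+\eps)\Bigl(\sum_{i\in A}\lambda(Y_i)+2n+J\cdot\frac nJ\Bigr).
\]
On the other hand, the sets $D_i$, $Y_i$ and $Z$ are pairwise disjoint, and all edges in the sets $Y_i$ and $Z$ are used. Hence
\[
c(P)\ge\sum_i\sum_{e\in D_i}c_e(P)+(1+\eps)\Bigl(\sum_{i\in A}\lambda(Y_i)+12|Z|\Bigr).
\]
It follows that $12|Z|\le3n$.

\emph{Step 3: $|A|<n/4$.}
Enlarge $Z$ to a set $Z^*$ as follows. While some run has exactly one pick that names a resource outside the current set, add that resource. Each addition makes a further run lie in the set. If the size reached $n/2$, there would have been at least $n/4$ additions, contradicting (ii). So $|Z^*|<n/2$, and fewer than $n/4$ runs lie in $Z^*$.

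For $i\in A$, we show that every resource in $I_i$ belongs to $Z^*$, by induction from the leaves. The path $P_i$ arrives from the parent at one end of the resource and returns to the parent from the other end. If it uses the resource edge, the resource is in $Z$. Otherwise it continues through a pick of a child player $j$. The whole run of that pick is in $I_i$, and the other picks of this run name children of $j$. These belong to $Z^*$ by induction, and so our resource belongs to $Z^*$ as well. By Step~1, every player in $A$ thus has a run of her own that lies in $Z^*$. Hence $|A|<n/4$.

Consequently more than $n-n/4-n/J\ge n/2$ players use their direct edges. Then $c(P)>Jn/2$, a contradiction.
\end{proof}

\section{Conclusions and Open Questions}
In undirected networks with economies of scale, the price of stability of separable protocols is $\Theta(\log\log|V|)$. It is constant for fixed costs and for rent-or-buy costs. For fixed costs the exact value lies between $15/14$ and $36$. Our lower bound is also $\Omega(\log\log n)$, but we do not know whether the general upper bound holds with $n$ in place of $|V|$. It would be interesting to characterize the functions $f$ that admit a constant bound. Our upper bounds do not cover edge-specific functions $f_e$, or players with more than two terminals.

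\begin{thebibliography}{99}
\bibitem{AKR} A.~Agrawal, P.~Klein, and R.~Ravi. When trees collide: An approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{AHHKK} C.~Alpert, T.~Hu, J.~Huang, A.~Kahng, and D.~Karger. Prim--Dijkstra tradeoffs for improved performance-driven routing tree design. \emph{IEEE Trans. CAD} 14, 1995.
\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.
\bibitem{A} M.~Andrews. Hardness of buy-at-bulk network design. In \emph{Proc. FOCS}, 2004.
\bibitem{ADKTWR} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{ADTW} E.~Anshelevich, A.~Dasgupta, \'E.~Tardos, and T.~Wexler. Near-optimal network design with selfish agents. \emph{Theory of Computing} 4, 2008.
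\bibitem{AAB} B.~Awerbuch, Y.~Azar, and Y.~Bartal. On-line generalized Steiner problem. \emph{Theoret. Comput. Sci.} 324, 2004.
\bibitem{CDNS} B.~Chandra, G.~Das, G.~Narasimhan, and J.~Soares. New sparseness results on graph spanners. \emph{Int. J. Comput. Geom. Appl.} 5, 1995.
\bibitem{CRV} H.-L.~Chen, T.~Roughgarden, and G.~Valiant. Designing network protocols for good equilibria. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{GMM} S.~Guha, A.~Meyerson, and K.~Munagala. A constant factor approximation for the single sink edge installation problem. \emph{SIAM J. Comput.} 38, 2009.
\bibitem{GK} A.~Gupta and A.~Kumar. Greedy algorithms for Steiner forest. In \emph{Proc. STOC}, 2015.
\bibitem{HHHS} T.~Harks, M.~Hoefer, A.~Huber, and M.~Surek. Efficient black-box reductions for separable cost sharing. arXiv:1802.10351, 2018.
\bibitem{HHS} T.~Harks, A.~Huber, and M.~Surek. A characterization of undirected graphs admitting optimal cost shares. arXiv:1704.01983, 2017.
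\bibitem{HP} T.~Harks and B.~Peis. Resource buying games. \emph{Algorithmica} 70, 2014. Preprint 2012.
\bibitem{KRY} S.~Khuller, B.~Raghavachari, and N.~Young. Balancing minimum spanning trees and shortest-path trees. \emph{Algorithmica} 14, 1995.
\bibitem{KS} M.~Klimm and D.~Schmand. Sharing non-anonymous costs of multiple resources optimally. arXiv:1412.4456, 2014.
\bibitem{KGR} A.~Kumar, A.~Gupta, and T.~Roughgarden. A constant-factor approximation algorithm for the multicommodity rent-or-buy problem. In \emph{Proc. FOCS}, 2002.
\bibitem{M} A.~Mamageishvili. Random group rerouting in network-design games. arXiv:2612.09624, 2026.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{l.closure}}
\begin{proof}
Start with $H=F$, and apply the following rules as long as possible.
\begin{enumerate}
\item If $u,v$ lie in one component and their distance in $H$ exceeds $\Gamma\dist(u,v)$, add a shortest $u$-$v$ path of $G$. We call it a shortcut.
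\item If two distinct components $C,C'$ are joined by a path whose edges outside $H$ have length at most $\min\{\lambda(C),\lambda(C')\}/(4L)$, add this path.
\end{enumerate}
Both rules can be checked by shortest path computations, and each application adds an edge. So the process ends in polynomial time, and then (a) holds.

\emph{Property (b).} If $S$ has no edge in $H$, take any component meeting $S$. Otherwise let $C_1,\dots,C_t$ be the components that contain an edge of $S$, by non-increasing length. Close $S$ to a closed walk with a shortest $v$-$u$ path. Its steps outside $H$ have length at most $B=\dist(u,v)+\lambda(S\setminus H)$.

For $j\ge2$, choose a vertex of $S$ in each of $C_1,\dots,C_j$. These vertices split the closed walk into $j$ pieces, one of which has length at most $B/j$ outside $H$. As rule~2 does not apply, $\lambda(C_j)\le4LB/j$. Summing over $j\ge2$ gives $\dist(u,v)+\lambda(S\setminus C_1)\le B+4LB\ln\nu\le5L^2B$.

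\emph{Length.} Let $\lambda^*$ be the final length of $H$. It suffices to show that each rule adds at most $\lambda^*/4$ in total, since then $\lambda^*\le\lambda(F)+\lambda^*/2$.

For rule~2, take whichever of $C,C'$ has fewer vertices, and charge $\lambda_e/(4L)$ to each of its edges $e$. Whenever an edge is charged, the number of vertices in its component at least doubles. So each edge is charged at most $L$ times, and the total is at most $\lambda^*/4$.

For rule~1 we use a girth argument in the style of~\cite{CDNS,AAB}. Each pair of vertices receives at most one shortcut. So the shortcuts of length at most $\lambda^*/(4\nu^2)$ contribute at most $\lambda^*/8$. The others fall into at most $2L+2\le4L$ classes, each with lengths in an interval $(r/2,r]$.

Fix a class and put $R=128Lr$. Just before a shortcut of this class is added, assign each of its two ends in turn to a \emph{center} within distance $R$ in the current $H$. If there is no such center, the end becomes a center itself.

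When a center is created, the other end of its shortcut is at finite distance more than $\Gamma r/2\ge R/2$ in $H$. Viewing edges as line segments, we can therefore reserve a path of length $R/2$ in the current $H$ that starts at this center. The reserved paths are disjoint, because each new center is at distance more than $R$ from all earlier ones. Hence there are at most $2\lambda^*/R$ centers.

The shortcuts of the class define a multigraph on the centers. It has no cycle with at most $2L$ edges, loops included. Otherwise, just before the last shortcut of this cycle was added, its ends would have been at distance at most $2L(2R+r)\le\Gamma r/2$ in $H$, and rule~1 would not have applied.

A multigraph with more than twice as many edges as vertices has a subgraph of minimum degree at least three. On at most $\nu$ vertices, such a subgraph has a cycle with at most $2L$ edges. So the class contains at most $4\lambda^*/R$ shortcuts, of total length at most $\lambda^*/(32L)$. All classes together contribute at most $\lambda^*/8$.
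\end{proof}

\subsection{Proof of Lemma~\ref{l.rob}}
\begin{proof}
Initially all components of $F$ are \emph{free}. As long as some player $i$ is unassigned, start a new subgraph $C=\{s_i\}$. Then repeat the following step while the path $P_j$ of some unassigned player $j$ meets $C$. Assign $C$ to $j$. Let $\rho_j=\lambda(P_j\setminus F)$, and let $\mu_j$ be the total length of the free components that share an edge with $P_j$. If $\rho_j\le\mu_j$, add $P_j$ and these components to $C$; they are then no longer free.

At this step $P_j$ meets no earlier subgraph, since otherwise $j$ would already be assigned. So every edge of $P_j\cap F$ lies in $C$ or in a free component.

If $\rho_j\le\mu_j$, the step adds length at most $2\mu_j$, keeps $C$ connected, and puts both terminals of $j$ into $C$. Each component of $F$ is counted in at most one such step, so the total length is at most $2\lambda(F)$. If $\rho_j>\mu_j$, then
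\[
\dist(s_j,C)+\dist(t_j,C)\le\lambda(P_j\setminus C)\le\rho_j+\mu_j\le2\rho_j . \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{l.cross}}
\begin{proof}
Two facts follow from the definition of $w$ by induction. First, the ends of a triadic interval of depth $j$ have total weight at least $j+2$. Second, consider a triadic interval with points $p,u,v,q$. Every even point in it other than $p$ has weight at least $w(v)$, and every odd point other than $q$ has weight at least $w(u)$.

We claim that for any even $x$ and odd $y$ there is a triadic interval with even end $p$ and odd end $q$, in the weak order $x,p,q,y$, such that $w(p)\le w(x)$ and $w(q)\le w(y)$. We use induction on $|x-y|$. Take the smallest triadic interval that contains $x$ and $y$, with ends $p,q$. If $(x,y)=(p,q)$, we are done. Otherwise one of its trisection points $u,v$ lies strictly between $x$ and $y$.

If $v$ lies strictly between them and $x\ne p$, replace $x$ by $v$. If instead $u$ lies strictly between them and $y\ne q$, replace $y$ by $u$. One of these cases applies. Indeed, if $v$ is strictly between and $x=p$, then $u$ is also strictly between and $y\neq q$; the other situation is symmetric. The replacement reduces $|x-y|$ and, by the second fact, increases no weight. This proves the claim.

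If $w(x)+w(y)<J$, the interval from the claim has depth less than $J$ by the first fact. Its trisection points are the required $u$ and $v$.
\end{proof}

\subsection{Proof of Lemma~\ref{l.random}}
\begin{proof}
Choose all picks independently and uniformly among the $n$ resources.

If player $i$ is irregular, then for some $l\le g$ the multigraph $I$ contains a path with $l-1$ edges starting at $i$, and one further edge from its end to an earlier vertex. There are at most $g\,n^{l-1}$ choices for the vertices and at most $m^l$ choices for the $l$ distinct picks. These picks name the prescribed resources with probability $n^{-l}$. So $i$ is irregular with probability at most $2g\,m^g/n=1/(8J)$. By Markov's inequality, (i) fails with probability at most $1/4$.

For a fixed set of at most $n/2$ resources, each of the $n3^J$ runs lies in it with probability at most $2^{-b}$, independently of the other runs. Hence (ii) fails with probability at most
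\[
2^n\binom{n3^J}{n/4}2^{-bn/4}\le2^n\bigl(4\mathrm{e}\,3^J2^{-b}\bigr)^{n/4}\le2^n\,64^{-n/4}=2^{-n/2}.
\]
So (i) and (ii) hold together with positive probability.
\end{proof}

\end{document}
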